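\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dG}{d\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title{Disordered Flat Bands, Superfluid Weight and Flux Quantization}
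\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the response of the projected attractive Hubbard model to a slowly
varying vector potential, at every filling, for flat bands with uniform pairing
and no translation symmetry. We use this to express the superfluid weight
through the Drude weight of one pair and to prove flux quantization.
\end{abstract}

\section{Introduction}

The superfluid weight measures the energy which a system of electrons pays for
a static vector potential, and its positivity is the standard criterion of
superconductivity \cite{swz}. In a flat band the electrons have no kinetic
energy. Peotta and T\"orm\"a \cite{pt} found, in mean field theory, that the
weight is then governed by the quantum metric of the band.

The basic many-body model of this effect is the attractive Hubbard interaction
projected onto the band. Under the condition of uniform pairing its ground
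states are known exactly \cite{tpth,hchtb}, and the inverse mass of one pair is
given by the \emph{minimal} quantum metric \cite{hhcbt}. Bounds on the
superfluid weight of such models were obtained in \cite{ghk}. More recently Wu,
Li and Yao, and Herzog-Arbeitman, Khalaf and Han, related it to the inverse mass
of a pair (for these two works we rely on the account in \cite{ds}).

A disordered band has no Brillouin zone, and a pair in it has no dispersion
relation. Ducorsky and Shapiro \cite{ds} replaced the inverse mass by the Drude
weight $\mathcal{D}$ of one pair, and showed that it is again given by a minimal
metric. They left open the problem of relating $\mathcal{D}$ to the superfluid
density at finite filling in the absence of periodicity. Trial states with a
varying phase, as in \cite{leg,ptr}, give only an upper bound. Perturbation
theory does not reach a flux of order one on a torus of side $L$: the flux
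costs an energy of order $L^{d-2}$, while there are excitations of energy
$L^{-2}$.

In this paper we solve the problem, at zero temperature, for bands whose
orbitals are uniformly connected. We show that at filling $\nu$, with
$\varrho$ pairs per site, the superfluid weight is
\[
D=\varrho\,(1-\nu)\,\mathcal{D}.
\]
The comparison between one pair and many pairs holds sample by sample, with no
assumption of ergodicity. It covers transverse vector potentials as well as
fluxes, and the thermodynamic limit is taken before the field goes to zero. For
ergodic bands we also find the energy of a finite flux, whose minima lie exactly
at the multiples of $h/2e$. Some hypothesis of connectedness is necessary, see
Remark \ref{layers}.

The plan of the paper is the following. In section \ref{model} we define the
model and treat one pair. In section \ref{filling} we prove the comparison
theorem. The lower bound uses the well-known description of the model as a
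ferromagnet \cite{tpth}, for which connectedness is the condition of Mielke
\cite{mi}. We first show that states of low energy have long range order, by an
argument modelled on the one-block and two-block estimates of \cite{gpv}. We
then break the symmetry at a negligible cost, in the spirit of \cite{kt}. In the
resulting state the charge fluctuations control the gradient of the order
parameter with the sharp constant. In section \ref{ergodic} we consider ergodic
bands. There we obtain the London functional, flux quantization in the sense of
Byers and Yang \cite{by}, and a lower bound by the Chern number.

\section{Projected Hubbard model}\label{model}

In this section we couple a flat band to a vector potential, write the
Hamiltonian as a sum of squares, and compute the energy of one pair.

We use units with $\hbar=e=1$. Fix $d\ge2$, $N\ge1$, $\mu>0$ and
$0<\kappa<1$. Let $\La=(\Z/L\Z)^d\times\{1,\dots,N\}$ be the set of orbitals.
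The position of $a\in\La$ is denoted by $x_a$, a shortest representative of
$x_a-x_b$ by $x_{ab}\in\Z^d$, and its maximum norm by $|a-b|$. We write $\av$
for the average over $\La$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

A \emph{flat band} is a sequence of orthogonal projections $P=P_L$ on
$\ell^2(\La)$ with the following properties, where $C_0$ does not depend on $L$:
\begin{enumerate}
\item[(P1)] Locality: $|P_{ab}|\le C_0e^{-|a-b|/C_0}$.
\item[(P2)] Uniform pairing: $|P_{aa}-\kappa|\le C_0L^{-4}$.
\item[(P3)] Connectedness: call $a$ and $b$ \emph{linked} if
$|P_{ab}|\ge1/C_0$. Any two orbitals with $|a-b|\le1$ are joined by a chain of
at most $C_0$ links.
\end{enumerate}
We put $w_{ab}=|P_{ab}|^2$ and denote the rank of $P$ by $M$. Note that by (P1)
links have bounded length.

Let $A$ be a smooth real 1-form on $\T^d=\R^d/\Z^d$, and
$\|A\|=\sup\sum_j|A_j|$. For $|a-b|<L/4$ let $\te_{ab}$ be the integral of $A$
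over the shortest segment from $x_b/L$ to $x_a/L$. For the other pairs put
$\te_{ab}=0$. Thus the vector potential on the lattice is $L^{-1}A(x/L)$, and a
constant form describes fluxes through the holes of the torus. Set
\[
\tP^A_{ab}=e^{i\te_{ab}}P_{ab},\qquad P^A=1_{(1/2,\infty)}(\tP^A).
\]
In what follows $L$ is large. Constants, including those implied by $O(\cdot)$,
never depend on $L$ or on the number of electrons. They may depend on $A$ unless
we say otherwise. For operators, $O(\cdot)$ refers to the operator norm. The next
lemma is a simple case of gauge covariant perturbation theory, cf.\ \cite{ne}.

\begin{lemma}\label{peierls}
The projection $P^A$ has rank $M$, and
\[
P^A=\tP^A+O(L^{-2}),\qquad P^A_{aa}+P^{-A}_{aa}=2\kappa+O(L^{-4}).
\]
\end{lemma}
\begin{proof}
Let $\Phi=\te_{ab}+\te_{bb'}+\te_{b'a}$. Then
$|\Phi|\le CL^{-2}(|a-b|+|b-b'|)^2$. This is Stokes' theorem if
$|a-b|+|b-b'|<L/4$, and otherwise it holds because $\te$ is bounded. Since
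\[
\bigl((\tP^A)^2-\tP^A\bigr)_{ab'}
=e^{i\te_{ab'}}\sum_bP_{ab}P_{bb'}(e^{i\Phi}-1),
\]
Schur's test shows that the spectrum of $\tP^A$ lies within $O(L^{-2})$ of
$\{0,1\}$. This gives the first estimate. Applied to $tA$, $0\le t\le1$, it
gives the rank. It also implies
$P^A=3(\tP^A)^2-2(\tP^A)^3+O(L^{-4})$. The diagonal entries of the square are
$P_{aa}$, and those of the cube are
$\sum_{b,b'}P_{ab}P_{bb'}P_{b'a}e^{i\Phi}$. When we add the expressions for $A$
and $-A$, the factor $e^{i\Phi}$ becomes $2+O(\Phi^2)$, and the second estimate
follows.
\end{proof}

Let $\fh_\pm$ be the range of $P^{\pm A}$, let $u_{a\pm}=P^{\pm A}\delta_a$, and
let $p_{a\pm}=|u_{a\pm}\rangle\langle u_{a\pm}|$. Electrons of spin up occupy
$\fh_+$. Electrons of spin down occupy the time reversed band $\overline P$ in
the same potential $A$, which is the space $\overline{\fh_-}$. The states with
$m$ electrons of each spin form the space
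$\bigwedge^m\fh_+\otimes\overline{\bigwedge^m\fh_-}$. We identify it with the
space of operators $\bigwedge^m\fh_-\to\bigwedge^m\fh_+$. The projected density
$n_{a\up}$ is the left multiplication by the second quantization
$\dG(p_{a+})$, and $n_{a\dn}$ is the right multiplication by $\dG(p_{a-})$. The
Hamiltonian is
\[
H(A)=-\mu\sum_{a\in\La}n_{a\up}n_{a\dn}.
\]
Let $E_m(A)$ be its lowest eigenvalue, and put
\[
\Delta_m(A)=E_m(A)-E_m(0),\qquad \nu=m/M.
\]

Let $\rho_a=n_{a\up}-n_{a\dn}$ and $\beta_a=P^A_{aa}-\kappa=O(L^{-2})$. We have
$n_{a\up}^2=P^A_{aa}n_{a\up}$ and $\sum_an_{a\up}=m$, and similarly for spin
down. Hence Lemma \ref{peierls} gives
\begin{equation}\label{sos}
H(A)+\mu\kappa m=\frac\mu2\sum_a(\rho_a^2-\beta_a\rho_a)+O(mL^{-4}).
\end{equation}
For $A=0$ the identity operator is annihilated by every $\rho_a$. Therefore
\begin{equation}\label{zero}
E_m(0)=-\mu\kappa m+O(L^{d-4}),\qquad \Delta_m(A)\ge-O(L^{d-4}).
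\end{equation}

For $z:\La\to\C$ define
\[
\cE_A(z)=\frac12\sum_{a,b}w_{ab}\,|z_a-e^{2i\te_{ab}}z_b|^2,\qquad
\lambda(A)=\min_{z\ne0}\frac{\cE_A(z)}{\sum_a|z_a|^2}.
\]
The \emph{London energy} of the sample is
\[
\cL(A)=\min_{\chi:\La\to\R}\ \frac12\sum_{a,b}w_{ab}\,(\chi_a-\chi_b-2\te_{ab})^2 .
\]
It is the energy of an electrical network with conductances $w_{ab}$, and
$\cL(A)\le C\|A\|^2L^{d-2}$ with $C$ independent of $A$. Condition (P3) and the
Poincar\'e inequality on the torus give
\begin{equation}\label{poin}
\sum_{|a-b|\le1}|z_a-z_b|^2\le C\cE_0(z),\qquad
\sum_a|z_a-\av z|^2\le CL^2\cE_0(z).
\end{equation}

\begin{lemma}\label{pair}
We have $\Delta_1(A)=\mu\lambda(A)+O(L^{-3})$ and, with $C$ independent of $A$,
\begin{equation}\label{lam}
\cL(A)-C\|A\|^3L^{d-2}\le|\La|\,\lambda(A)\le\cL(A).
\end{equation}
\end{lemma}
\begin{proof}
For $m=1$ the operator $-H(A)/\mu$ is the sum of the rank one operators
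associated with the vectors $u_{a+}\otimes\overline{u_{a-}}$. Its largest
eigenvalue is that of their Gram matrix, whose quadratic form is
$z\mapsto\tr(\bar zP^AzP^{-A})$. Here $z$ acts by multiplication. Let
$\sum|z_a|^2=1$. By Lemma \ref{peierls},
\begin{align*}
\kappa-\tr(\bar zP^AzP^{-A})&=\tfrac12\|zP^{-A}-P^Az\|_2^2+O(L^{-4}),\\
\|zP^{-A}-P^Az\|_2&=(2\cE_A(z))^{1/2}+O(L^{-2}).
\end{align*}
Since $\lambda(0)=0$ and $\lambda(A)=O(L^{-2})$, the first assertion follows.

The upper bound in \eqref{lam} is obtained by taking $z=e^{i\chi}$. For the
lower bound we may assume that $\alpha=\|A\|$ is small. Let $z$ be a minimizer
with $\av|z|^2=1$ and $\zeta=\av z\ge0$, and put $v=z-\zeta$. Then
$\cE_0(z)\le C\alpha^2L^{d-2}$. By \eqref{poin}, $\av|v|^2\le C\alpha^2$ and
$\zeta\ge1-C\alpha^2$. Now
\[
z_a-e^{2i\te_{ab}}z_b=v_a-v_b-2i\te_{ab}\zeta+r_{ab},\qquad
|r_{ab}|\le2|\te_{ab}||v_b|+2\te_{ab}^2 .
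\]
Taking imaginary parts and $\chi=\im v/\zeta$, we get
$\cE_A(z)^{1/2}\ge\zeta\cL(A)^{1/2}-C\alpha^2L^{d/2-1}$. This proves
\eqref{lam}.
\end{proof}

We say that a function $f$ on $\La$ is \emph{$K$-regular} if
$|f_a-f_b|\le K(1+|a-b|)/L$ for all $a,b$. We shall need a lattice form of the
Lipschitz truncation of Acerbi and Fusco \cite{af}.

\begin{lemma}\label{trunc}
For all $C_1$ and $0<\ep<1$ there is $K$ with the following property. If
$n:\La\to\R^k$, $k\le3$, and $\cE_0(n)\le C_1L^{d-2}$, then there are a
$K$-regular function $f$ and a set $B\subset\La$ such that $f=n$ outside $B$ and
\[
|B|\le\ep L^d,\qquad \sum_{a\in B}\sum_bw_{ab}|f_a-f_b|^2\le\ep L^{d-2}.
\]
Each component of $f$ lies between the extreme values of the same component
of $n$.
\end{lemma}
\begin{proof}
Let $F_a=L\sum_{|a-b|\le1}|n_a-n_b|$, and let $F^*_a$ be the largest average of
$F$ over a cube centered at $x_a$. By \eqref{poin} and the Hardy--Littlewood
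inequality, $\sum(F^*_a)^2\le CL^d$. The $\ell^1$ Poincar\'e inequality, applied
to cubes of dyadic sizes around $x_a$ and $x_b$, gives the usual pointwise
estimate (cf.\ \cite{ha})
\[
|n_a-n_b|\le C(F^*_a+F^*_b)(1+|a-b|)/L .
\]
Since $\sum_j4^j|\{F^*>2^j\}|\le CL^d$, for every $j_0$ there is $j$ with
$1\le j\le j_0$ for which $B=\{F^*>2^j\}$ satisfies $4^j|B|\le CL^d/j_0$. The
function $n$ is $C2^j$-regular outside $B$. Extend each component by McShane's
formula, and cut it off at its extreme values. The sum in the statement is then
at most $C4^j|B|L^{-2}$, and it remains to take $j_0$ large.
\end{proof}

\section{Finite filling}\label{filling}

This section contains the comparison between $m$ pairs and one pair.

\begin{thm}\label{main}
Let $P$ be a flat band. There is a constant $C$ such that for every smooth $A$,
uniformly in $0\le m\le M$,
\[
-C\|A\|^3-o(1)\le
\frac{\Delta_m(A)-\mu\kappa\,\nu(1-\nu)\,\cL(A)}{L^{d-2}}\le o(1)
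\qquad(L\to\infty).
\]
Consequently, after enlarging $C$,
\[
\limsup_{L\to\infty}\ \max_m\ L^{2-d}\,
\bigl|\Delta_m(A)-m(1-\nu)\Delta_1(A)\bigr|\le C\|A\|^3 .
\]
\end{thm}

The proof requires some preparation. We begin with the upper bound.

\begin{prop}\label{upper}
Fix $K$. If $z$ is $K$-regular and $|z_a|=1$ for all $a$, then
\[
\Delta_m(A)\le\mu\kappa\,\nu(1-\nu)\,\cE_A(z)+O(L^{d-3}).
\]
\end{prop}
\begin{proof}
Let $G=zP^{-A}-P^Az$ and $T_0=P^AzP^{-A}:\fh_-\to\fh_+$. By Lemma \ref{peierls}
and Schur's test, $G=O(L^{-1})$ and $\|G\|_2^2=2\cE_A(z)+O(L^{d-3})$. We have
$T_0^*T_0=P^{-A}-G^*(1-P^A)G$. Hence the polar decomposition gives a unitary
$T:\fh_-\to\fh_+$ with $T=T_0+O(L^{-2})$. Both $\|P^AG\|_2^2$ and
$\|(1-P^A)G\|_2^2$ equal $M-\|T_0\|_2^2$, so each is $\frac12\|G\|_2^2$. Since
$T_0u_{a-}-z_au_{a+}=P^AG\delta_a$, we obtain
\begin{equation}\label{diff}
\sum_a\|Tu_{a-}-z_au_{a+}\|^2=\cE_A(z)+O(L^{d-3}).
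\end{equation}

Take the trial state $\Psi=\bigwedge^mT$. Then $\rho_a\Psi=\Psi\,\dG(B_a)$, where
$B_a=T^*p_{a+}T-p_{a-}$. For a self-adjoint $B$, diagonalization shows that the
normalized trace of $\dG(B)^2$ on $\bigwedge^m\fh_-$ is
\begin{equation}\label{trace}
\frac{m(M-m)\tr B^2+m(m-1)(\tr B)^2}{M(M-1)} .
\end{equation}
Here $\tr B_a=O(L^{-2})$. For any vectors $u,v$,
\[
\bigl\|\,|u\rangle\langle u|-|v\rangle\langle v|\,\bigr\|_2^2
\le(\|u\|^2-\|v\|^2)^2+2\|u\|^2\|u-v\|^2 .
\]
We apply this to $u=z_au_{a+}$ and $v=Tu_{a-}$. By \eqref{diff} and
\eqref{trace}, the expectation of $\sum\rho_a^2$ in $\Psi$ is at most
$2\kappa\nu(1-\nu)\cE_A(z)+O(L^{d-3})$. By the Cauchy--Schwarz inequality that of
$\sum\beta_a\rho_a$ is $O(L^{d-3})$. Now use \eqref{sos} and \eqref{zero}.
\end{proof}

For the lower bound we exchange particles and holes of spin down. The states
then lie in the fermionic Fock space over
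$\fh=\fh_+\oplus\fh_-\subset\ell^2(\La)\otimes\C^2$, and have $m$ particles in
$\fh_+$ and $M-m$ in $\fh_-$. Let $\Pi=P^A\oplus P^{-A}$. For $s=\pm$ let
$c_{as}=c(u_{as})$ be the annihilation operators. Let $\hat u_{as}$ and
$\hat c_{as}$ be their normalized versions. With the Pauli matrices
$\sigma^1,\sigma^2,\sigma^3$, put
\[
N_a=\sum_s\hat c_{as}^*\hat c_{as},\quad q_a=N_a-1,\quad W=\sum_aq_a^2,\quad
S_a^j=\sum_{s,s'}\sigma^j_{ss'}\hat c_{as}^*\hat c_{as'} .
\]
Since $n_{a\dn}=c_{a-}c_{a-}^*$, we have $\rho_a=\kappa q_a+O(L^{-2})$. By
\eqref{sos}, in any state of our sector
\[
\langle H(A)\rangle+\mu\kappa m=\tfrac12\mu\kappa^2\langle W\rangle
+O\bigl(L^{d/2-2}\langle W\rangle^{1/2}+L^{d-4}\bigr).
\]
Proposition \ref{upper} with $z=1$ gives $\Delta_m(A)\le CL^{d-2}$. So in a ground
state
\begin{equation}\label{ground}
\langle W\rangle\le C_1L^{d-2},\qquad
\Delta_m(A)=\tfrac12\mu\kappa^2\langle W\rangle+O(L^{d-3}).
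\end{equation}

The \emph{spin field} of a unit vector is $n_a=\langle S_a\rangle\in\R^3$. It
satisfies $|n_a|\le1$. We write a function $f:\La\to\R^3$ as $(z,h)$, with
$z=f^1-if^2$ and $h=f^3$, and set
\[
\cE(f)=\cE_A(z)+\cE_0(h).
\]
The corresponding real bilinear form is denoted by $\cE(f,f')$.

\begin{prop}\label{lower}
For every $\ep>0$ there is $K$ such that, for all large $L$ and all $m$, some
$K$-regular function $f=(z,h)$ with $|f|\le2$ satisfies
\[
\av|f|^2\ge1-\ep,\qquad|\av h-(2\nu-1)|\le\ep,\qquad
\Delta_m(A)\ge\tfrac14\mu\kappa\,\cE(f)-\ep L^{d-2}.
\]
\end{prop}

The proposition will follow from three lemmas. For an integer $\ell\ge10$,
divide $\La$ into $\ell^d$ boxes $Q$ with sides between $L/2\ell$ and $2L/\ell$.
Put $S_Q=|Q|^{-1}\sum_{a\in Q}S_a$.

\begin{lemma}\label{order}
Let $\psi$ be a unit vector with $\langle W\rangle\le C_1L^{d-2}$. Then, with
$C$ independent of $\ell$ and uniformly in $\psi$,
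\[
\sum_Q\frac{|Q|}{|\La|}\,\langle S_Q\cdot S_Q\rangle\ge1-\frac C\ell-o(1)
\qquad(L\to\infty).
\]
\end{lemma}
\begin{proof}
Let $\epsilon_a=\|q_a\psi\|+L^{-1}$. Then $\av\epsilon\le C/L$. In this proof
$\equiv$ denotes equality up to $O(L^{-1})$. We have
$\{c_{as},c_{bs'}^*\}\equiv\delta_{ss'}P_{ab}$. Therefore the uniformly bounded
operators $J_{ab}=\sum_sc_{as}^*c_{bs}-P_{ba}$ satisfy
\[
J_{aa}\equiv\kappa q_a,\qquad
[J_{ab},J_{a'b'}]\equiv P_{ba'}J_{ab'}-P_{b'a}J_{a'b}.
\]

We first treat orbitals at a fixed distance $R$. The commutation relations give
\begin{equation}\label{lie}
\begin{aligned}
2\kappa P_{ab}J_{ab}&\equiv[J_{aa},[J_{aa},J_{bb}]]+\kappa[J_{aa},J_{bb}]
+2w_{ab}J_{aa},\\
\kappa J_{ab'}&\equiv[J_{ab},J_{bb'}]+P_{b'a}J_{bb}.
\end{aligned}
\end{equation}
Use the first identity for links and the second along chains of links. Since
$\|[Y,Y']\psi\|\le\|Y\|\|Y'\psi\|+\|Y'\|\|Y\psi\|$, we find for $|a-b|\le R$
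\[
\|J_{ab}\psi\|\le C_R\sum_{|b'-b|\le C_R}\epsilon_{b'} .
\]
On the other hand, the anticommutation relations give
\[
J_{ab}^*J_{ab}=\kappa^2\bigl(N_b-\tfrac12N_aN_b-\tfrac12S_a\cdot S_b\bigr)
+O(|P_{ab}|+L^{-1}).
\]
Hence for $|a-b|=R$
\begin{equation}\label{oneblock}
|1-\langle S_a\cdot S_b\rangle|\le Ce^{-R/C_0}
+C_R\sum_{|b'-b|\le C_R}\epsilon_{b'} .
\end{equation}

Next we move $a$. For each component of the spin,
\[
[J_{aa},[J_{aa},S_{a'}^j]]-[J_{a'a'},[J_{a'a'},S_a^j]]
\equiv2w_{aa'}(S_{a'}^j-S_a^j).
\]
For a bounded $Y$ we have
$[J_{aa},Y]S_b^j=[J_{aa},YS_b^j]-Y[J_{aa},S_b^j]$. The expectation of the first
term is $O(\epsilon_a)$, and the second term is $O(|P_{ab}|+L^{-1})$. So for
linked $a,a'$ and any $b$
\begin{equation}\label{step}
|\langle(S_a-S_{a'})\cdot S_b\rangle|\le
C\bigl(\epsilon_a+\epsilon_{a'}+e^{-|a-b|/C_0}\bigr).
\end{equation}

Fix $x\in\Z^d$ with $R\le|x|\le2L/\ell$ and an orbital index. Choose a lattice
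path from $x$ to a point of norm $R$, with steps of norm one, along which the
norm decreases by one at each step. For $b\in\La$ let $a$ be the orbital at
$x_b+x$ with the chosen index. Translate the path by $x_b$, replace its steps by
chains of links, add the inequalities \eqref{step}, and apply \eqref{oneblock} at
the end. Averaging over $b$ and using $\av\epsilon\le C/L$, we obtain
\[
\av_b|1-\langle S_a\cdot S_b\rangle|\le C/\ell+Ce^{-R/C_0}+C_R/L .
\]
Now average over $x$ and the index. The pairs lying in a common box form a
fraction, bounded below, of the pairs with $|a-b|\le2L/\ell$. The pairs with
$|a-b|<R$ form a fraction $o(1)$ of them. The lemma follows on letting first
$L$ and then $R$ tend to infinity.
\end{proof}

\begin{lemma}\label{polar}
Let $\psi$ be a ground state with $m$ pairs, and let $0<\eta<1/2$. For $L$ large,
independently of $m$, there is a unit vector $\psi'$ in the Fock space whose spin
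field $n$ satisfies
\begin{equation}\label{defect}
\av(1-|n|^2)+\bigl(\av n^3-(2\nu-1)\bigr)^2\le\eta,
\end{equation}
and for which
$(1-\eta)\langle W\rangle_{\psi'}\le\langle W\rangle_\psi+\eta L^{d-2}$.
\end{lemma}
\begin{proof}
Fix $\ell$ and $\delta>0$. The constants in $O(\cdot)$ may depend on them.
Enumerate the operators $S_Q^j$ as $s_1,\dots,s_r$. Each has norm at most one and
is the second quantization of an operator of norm $O(L^{-d})$. Hence each
commutation of a creation or annihilation operator with $s_i$ gains a factor
$O(L^{-d})$. In particular
\[
[s_i,s_k]=O(L^{-d}),\qquad[s_i,[s_i,W]]=O(L^d\cdot L^{-2d})=O(L^{-d}).
\]
We measure the $s_i$ with precision $\delta$. Let
$\xi(t)=(2\pi\delta^2)^{-1/4}e^{-t^2/4\delta^2}$. For $t\in\R^r$ put
\[
V_t=\xi(s_r-t_r)\cdots\xi(s_1-t_1),\qquad \psi_t=V_t\psi/\|V_t\psi\| .
\]
Then $\|V_t\psi\|^2dt$ is a probability measure. We denote integration against it
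by $\mathbf{E}$.

The map $\Phi_i(Y)=\int\xi(s_i-t)Y\xi(s_i-t)\,dt$ is the average of
$e^{iys_i}Ye^{-iys_i}$ over a centered Gaussian variable $y$ of variance
$1/4\delta^2$. So $\Phi_i$ is a contraction, and
$\|\Phi_i(Y)-Y\|\le\|[s_i,[s_i,Y]]\|/8\delta^2$. Since
$\mathbf{E}\langle Y\rangle_{\psi_t}=\langle\Phi_1\cdots\Phi_r(Y)\rangle_\psi$,
we get
\begin{equation}\label{same}
\mathbf{E}\langle Y\rangle_{\psi_t}=\langle Y\rangle_\psi+O(L^{-d})
\end{equation}
when $Y$ is $W$ or a quadratic polynomial in the $s_i$ with bounded
coefficients. Moreover,
\[
\mathbf{E}\langle(s_i-t_i)^2\rangle_{\psi_t}=\delta^2+O(L^{-d}).
\]
Indeed, integration over $t_r,\dots,t_{i+1}$ changes $s_i$ and $s_i^2$ by
$O(L^{-d})$, and integration over $t_i$ then gives the scalar $\delta^2$ up to the
same error. The variance of $s_i$ in $\psi_t$ is at most
$\langle(s_i-t_i)^2\rangle_{\psi_t}$. Therefore
\[
\mathbf{E}\langle s_i\rangle_{\psi_t}^2\ge\langle s_i^2\rangle_\psi-\delta^2-o(1).
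\]
By Jensen's inequality in each box and Lemma \ref{order}, the spin fields of the
vectors $\psi_t$ satisfy
$\mathbf{E}\av(1-|n|^2)\le C/\ell+3\delta^2+o(1)$.

Next, $\av S^3$ is a convex combination of the $s_i$, and
$\|(\av S^3-(2\nu-1))\psi\|=O(L^{-2})$, because $\psi$ has $m$ particles in
$\fh_+$ and $M-m$ in $\fh_-$. By \eqref{same}, the second term of \eqref{defect}
has mean $o(1)$.

Choose $\ell$ and $\delta$ so that the left side of \eqref{defect} has mean at
most $\eta^2$ for large $L$. Then \eqref{defect} holds on a set of probability at
least $1-\eta$. Since $W\ge0$, this set contains a point $t$ with
$(1-\eta)\langle W\rangle_{\psi_t}\le\langle W\rangle_\psi+O(L^{-d})$. As
$d\ge2$, we can take $\psi'=\psi_t$.
\end{proof}

\begin{lemma}\label{grad}
Let $n$ be the spin field of a unit vector with
$\langle W\rangle\le C_2L^{d-2}$. Then $\cE(n)\le CL^{d-2}$. If $f$ is
$K$-regular and $|f|\le2$, then
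\[
2\kappa\langle W\rangle\ge2\cE(f,n)-\cE(f)
-C_KL^{d-2}\Bigl(\av\sqrt{1-|n|^2}+L^{-1}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\gamma=\Pi\gamma\Pi$ be the one-particle density matrix, defined by
$\langle c^*(u)c(v)\rangle=\langle v,\gamma u\rangle$. Let $\pi_a$ be the
projection onto the span of $u_{a+}$ and $u_{a-}$, and put
$\delta_a=\sqrt{1-|n_a|^2}$. We claim that
\begin{equation}\label{site}
\|(1-\pi_a)\gamma\pi_a\|_2^2\le(1+\delta_a)\langle q_a^2\rangle .
\end{equation}
Choose an orthonormal basis $v_1,v_2$ of the range of $\pi_a$ which diagonalizes
$\pi_a\gamma\pi_a$. Let $r_0,r_1,r_2,r_{12}$ be the probabilities that neither
mode, only $v_1$, only $v_2$, or both are occupied. Then
$\langle q_a^2\rangle=r_0+r_{12}$ and $|r_1-r_2|=|n_a|$. Hence
$2\sqrt{r_1r_2}\le\delta_a$. Let $v\in\fh$ be a unit vector orthogonal to $v_1$
and $v_2$. The operator $c^*(v_1)c(v)$ fills the first mode and preserves the
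occupation of the second. So
\[
|\langle v,\gamma v_1\rangle|\le\sqrt{r_0r_1}+\sqrt{r_2r_{12}},\qquad
|\langle v,\gamma v_2\rangle|\le\sqrt{r_0r_2}+\sqrt{r_1r_{12}},
\]
the second inequality being symmetric to the first. The sum of the squares of the
right sides is $(r_0+r_{12})(r_1+r_2)+4\sqrt{r_0r_{12}r_1r_2}$. This proves
\eqref{site}.

Let $e_a$ be the projection onto the copy of $\C^2$ at $a$, and put
$X=\sum_a(1-\pi_a)\gamma e_a$. Then $X=\Pi X$. Since
$\gamma e_a=\gamma\pi_a\Pi e_a$, \eqref{site} gives
\begin{equation}\label{column}
\|Xe_a\|_2^2\le(\kappa+O(L^{-2}))(1+\delta_a)\langle q_a^2\rangle .
\end{equation}
Let $\Gamma$ be the operator of multiplication by the matrices
\[
\bigl(\langle\hat u_{as},\gamma\hat u_{as'}\rangle\bigr)_{s,s'}
=\tfrac12\bigl(\langle N_a\rangle+n_a\cdot\sigma\bigr).
\]
As $\|u_{a+}\|/\|u_{a-}\|=1+O(L^{-2})$, we have
$\sum_a\pi_a\gamma e_a=\Pi\Gamma+O(L^{-2})$. Thus
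$\gamma=\Pi\Gamma+X+O(L^{-2})$. Subtracting the adjoint identity, we obtain
\begin{equation}\label{comm}
[\Gamma,\Pi]=X-X^*+O(L^{-2}).
\end{equation}

Let $\widetilde\Pi=\tP^A\oplus\tP^{-A}=\Pi+O(L^{-2})$. Writing out the kernels,
one finds $\|[f\cdot\sigma,\widetilde\Pi]\|_2^2=4\cE(f)$ for every $f$. One finds
also that $[f\cdot\sigma,\widetilde\Pi]$ is orthogonal to the commutator of
$\widetilde\Pi$ with any scalar function. An operator which is $O(L^{-2})$ has
Hilbert--Schmidt norm $O(L^{d/2-2})$. So \eqref{column} and \eqref{comm} give
$\cE(n)\le CL^{d-2}$.

Now let $f$ be $K$-regular, $|f|\le2$, and put $G=[f\cdot\sigma,\Pi]$. Then
$\|Ge_a\|_2\le C_K/L$. The operator $G$ is skew-adjoint and off-diagonal with
respect to $\Pi$, so
\[
\|\Pi G\|_2^2=\tfrac12\|G\|_2^2=2\cE(f)+O(L^{d-3}).
\]
Pairing \eqref{comm} with $G$ gives
\[
2\cE(f,n)=2\re\tr(G^*X)+O(L^{d-3})
\le2\sum_a\|\Pi Ge_a\|_2\|Xe_a\|_2+O(L^{d-3}).
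\]
Finally,
\[
2\|\Pi Ge_a\|_2\|Xe_a\|_2\le\frac{2\|Xe_a\|_2^2}{1+\delta_a}
+\frac{1+\delta_a}2\|\Pi Ge_a\|_2^2 .
\]
Summing over $a$ and using \eqref{column}, we get the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\psi'$ and $n$ be given by Lemma \ref{polar}. By \eqref{ground} and Lemma
\ref{grad}, $\cE(n)\le CL^{d-2}$ with $C$ independent of $\eta$. Since
$|n|\le1$, the same is true of $\cE_0(n)$. Apply Lemma \ref{trunc} with a small
$\ep'$. We get a $K$-regular $f$ with $|f|\le2$, where $K$ does not depend on
$\eta$. Only the pairs meeting $B$ contribute to $\cE(f,n-f)$, and they
contribute at most $C\ep'L^{d-2}$ to $\cE(f)$. Hence
\[
2\cE(f,n)-\cE(f)=\cE(f)+2\cE(f,n-f)\ge\cE(f)-C\sqrt{\ep'}\,L^{d-2}.
\]
Together with \eqref{ground} and Lemmas \ref{polar} and \ref{grad} this gives
\[
\Delta_m(A)\ge\tfrac14\mu\kappa\,\cE(f)
-\bigl(C\sqrt{\ep'}+C_K\sqrt\eta+C_K/L\bigr)L^{d-2}.
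\]
By \eqref{defect} and the bound on $|B|$, we have
$\av|f|^2\ge1-\eta-C\ep'$ and $|\av h-(2\nu-1)|\le\sqrt\eta+C\ep'$. It remains to
choose $\ep'$, then $\eta$, and then $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{trunc} to a minimizer of the London energy. We obtain a
$K$-regular real function $\chi$ with
\begin{equation}\label{regmin}
\frac12\sum_{a,b}w_{ab}(\chi_a-\chi_b-2\te_{ab})^2\le\cL(A)+C\ep L^{d-2}.
\end{equation}
The left side is at least $\cE_A(e^{i\chi})$. So Proposition \ref{upper} gives the
upper bound.

By \eqref{zero} it suffices to prove the lower bound when $\|A\|$ is smaller than
a fixed constant. Then \eqref{poin} and \eqref{lam} give
$\cE_0(h)\ge\lambda(A)\sum_a(h_a-\av h)^2$ for all real $h$. For the function $f$
of Proposition \ref{lower} we therefore have
\[
\cE(f)\ge|\La|\lambda(A)\bigl(\av|f|^2-(\av h)^2\bigr)
\ge|\La|\lambda(A)\bigl(4\nu(1-\nu)-C\ep\bigr).
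\]
The lower bound now follows from \eqref{lam}. The last assertion follows from
Lemma \ref{pair}, since $M/|\La|=\kappa+O(L^{-4})$.
\end{proof}

\begin{rem}[Connectedness]\label{layers}
Condition (P3) cannot simply be dropped. Let $P$ be the direct sum of two copies
of a flat band, and let $\nu=1/2$. If one copy is full and the other is empty,
then $\rho_a$ acts as a scalar $O(L^{-2})$. So $\Delta_m(A)=O(L^{d-4})$ by
\eqref{sos} and \eqref{zero}, although $\Delta_1(A)$ is the same as for one copy.
\end{rem}

In Theorem \ref{main} the volume goes to infinity while $A$ is fixed. The other
order of limits, which is the one of linear response theory, is easier and gives
the same answer. The argument rests on the invariance of the space of one-pair
excitations, cf.\ \cite{hchtb}.

\begin{prop}\label{linear}
Suppose that $P_{aa}=\kappa$ for all $a$, and let $0<m<M$. Then
\[
\lim_{t\to0}t^{-2}\Delta_m(tA)=\mu\kappa\,\nu(1-\nu)\,\cL(A)+O(L^{d-3}).
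\]
\end{prop}
\begin{proof}
For the form $tA$ the two errors in Lemma \ref{peierls} are $O(|t|L^{-2})$ and
$O(t^2L^{-4})$, and the error in \eqref{sos} is $O(t^2mL^{-4})$. Identify
$\fh_\pm$ with the range of $P$ by unitaries which depend smoothly on $t$ and are
the identity at $t=0$. Write $p_a$ for $p_{a\pm}$ at $t=0$. The computation
\eqref{lie} shows that the $p_a$ generate the Lie algebra of all operators on the
range of $P$. By Schur's lemma the ground state $1$ of $H(0)$ is simple. Hence the
limit $\omega_m$ in the statement exists, and is found by minimizing the
coefficient of $t^2$ in the energy of $1+tY$. We have
\[
\rho_a(1+tY)=t\bigl([\dG(p_a),Y]+\dG(B_a)\bigr)+o(t),
\]
where $B_a$ is the derivative of $p_{a+}-p_{a-}$ at $t=0$, and
$\tr B_a=O(L^{-2})$. The scalar parts of the $B_a$ and the terms $\beta_a\rho_a$
contribute $O(mL^{-4})$. The image of the traceless operators under $\dG$ is
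invariant under the self-adjoint maps $[\dG(p_a),\cdot\,]$. So the minimum is
attained for $Y$ in this image. By \eqref{trace},
\[
\omega_m=\frac{m(M-m)}{M-1}\,I+O(mL^{-4}),
\]
where $I$ does not depend on $m$. The proof of Lemma \ref{pair}, with the errors
scaled as above, gives $\omega_1=\mu\cL(A)/|\La|+O(L^{-3})$. This determines $I$
and proves the proposition.
\end{proof}

\section{Ergodic flat bands}\label{ergodic}

In this section we evaluate the limit in Theorem \ref{main} for a random band and
determine the energy of a finite flux.

Let $\Z^d$ act ergodically on a probability space $\Omega$ by measure preserving
maps $\tau_x$. Let $P^\omega$ be a measurable family of projections on
$\ell^2(\Z^d\times\{1,\dots,N\})$ satisfying (P1), (P3) and
$P^\omega_{aa}=\kappa$. We assume that the matrix $(P^\omega_{a+x,b+x})$ is
conjugate to $P^{\tau_x\omega}$ by a diagonal unitary. Put
$w^\omega_{ab}=|P^\omega_{ab}|^2$, and identify $\La$ with the set of orbitals in
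the box $[0,L)^d$. A flat band $P_L$ is a \emph{sequence of samples} of $P^\omega$
if for every $R$
\begin{equation}\label{sample}
L^{-d}\sum_{a,b\in\La,\ |x_a-x_b|\le R}|w_{ab}-w^\omega_{ab}|\longrightarrow0 .
\end{equation}

Consider the real antisymmetric fields $y_{ab}(\omega)$ which are stationary, that
is, $y_{a+x,b+x}(\omega)=y_{ab}(\tau_x\omega)$. Those of finite norm for the
scalar product
\[
(y,y')=\frac12\int_\Omega\ \sum_{x_a=0}\sum_bw^\omega_{ab}\,y_{ab}\,y'_{ab}
\]
form a Hilbert space. It contains the coordinates $x^j$ of $x_a-x_b$, and the
gradients $(\nabla\varphi)_{ab}=\varphi_a-\varphi_b$ of bounded stationary
functions. Let $y^j$ be the component of $x^j$ orthogonal to all these gradients.
The \emph{minimal quantum metric} is
\[
g_{ij}=(y^i,y^j)=(x^i,y^j),\qquad
g(\xi)=\sum_{i,j} g_{ij}\xi_i\xi_j=\inf_\varphi\|\xi\cdot x+\nabla\varphi\|^2 .
\]
Orthogonality to the gradients means that almost surely
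\begin{equation}\label{kirch}
\sum_bw^\omega_{ab}\,y^j_{ab}=0\qquad\text{for all }a .
\end{equation}
In \cite{ds} the infimum is taken over all bounded corrections $\varphi$, with the
energy computed per unit volume. It has the same value: by \eqref{kirch}, the
pairing of $\nabla\varphi$ with $y^j$ over a large box is a boundary term. Thus
the Drude weight of one pair, as given by \cite[(1.3)]{ds}, is
$\mathcal{D}=8\mu g/N$. We put
\[
D=8\mu\kappa\,\nu(1-\nu)\,g=\varrho\,(1-\nu)\,\mathcal{D},
\]
where $\varrho=\kappa N\nu$ is the number of pairs per site.

\begin{thm}\label{london}
For almost every $\omega$ the following holds for every sequence of samples of
$P^\omega$, when $L\to\infty$ and $m/M\to\nu$.
\begin{enumerate}
\item For every smooth $A$, with $C$ independent of $A$,
\[
\limsup\Bigl|L^{2-d}\Delta_m(A)
-\frac12\inf_{\chi\in C^\infty(\T^d)}\int_{\T^d}D(A-d\chi)\Bigr|\le C\|A\|^3 .
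\]
\item Let $A=\phi\in\R^d$ be constant. Put $D_\phi=\min_{k\in\Z^d}D(\phi-\pi k)$
and $D_*=\min_{k\ne0}D(\pi k)$. Then
\[
\tfrac12\min(D_\phi,D_*)\le\liminf L^{2-d}\Delta_m(\phi)
\le\limsup L^{2-d}\Delta_m(\phi)\le\tfrac12D_\phi .
\]
\end{enumerate}
\end{thm}

Part 1 says that the energy is the London functional with superfluid weight $D$.
In part 2 the two bounds agree for $\phi$ near $\pi\Z^d$. They agree for every
$\phi$ if $g$ is scalar and $d\le4$. By (P3) the form $g$ is positive definite. So
for $0<\nu<1$ the rescaled energy tends to zero exactly when $\phi\in\pi\Z^d$, that
is, at the multiples of $h/2e$.

The theorem will follow from the results of section \ref{filling} and the next
lemma. The lemma is a version of the homogenization theorem for random
conductances \cite{ku,bi}, and we include its proof. For $u:\La\to\R$ and a
continuous real 1-form $V$ on $\T^d$ put
\[
I_L(u,V)=\frac1{2L^d}\sum_{a,b}w_{ab}\,
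\bigl(L(u_a-u_b)-V(x_a/L)\cdot x_{ab}\bigr)^2 .
\]

\begin{lemma}\label{hom}
For almost every $\omega$ and every sequence of samples the following holds.
\begin{enumerate}
\item If the functions $u_L$ are $K$-regular and converge uniformly to a function
$u$ on $\T^d$, then $\liminf I_L(u_L,V)\ge\int g(du-V)$.
\item If $u$ and $V$ are smooth and $\ep>0$, there are $K$ and $K$-regular
functions $u_L$ with $\limsup I_L(u_L,V)\le\int g(du-V)+\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
For regular $u_L$ the expression $v_{ab}$ which is squared in $I_L$ is
$O(1+|a-b|)$. By (P1) and \eqref{sample} we may therefore replace $w$ by
$w^\omega$, and sum over pairs in the box with their displacements in $\Z^d$. We
use the ergodic theorem in the following form. If $F\in L^1(\Omega)$, then almost
surely, for all continuous $\eta$,
\[
L^{-d}\sum_{x\in[0,L)^d}\eta(x/L)F(\tau_x\omega)\to\int\eta\int_\Omega F .
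\]
Only countably many functions $F$ will occur.

Let $\xi$ be a smooth 1-form with compact support in $(0,1)^d$. Put
\[
Y_{ab}=\frac12\sum_j\bigl(\xi_j(x_a/L)+\xi_j(x_b/L)\bigr)y^j_{ab},
\]
and use $v_{ab}^2\ge2v_{ab}Y_{ab}-Y_{ab}^2$. The terms $Y_{ab}^2$ and
$(V\cdot x_{ab})Y_{ab}$ contribute in the limit $\int g(\xi)$ and
$\int g(V,\xi)$. By \eqref{kirch} and Taylor's formula,
\[
L\sum_bw^\omega_{ab}Y_{ab}
=-\frac12\sum_{i,j}\partial_i\xi_j(x_a/L)\sum_bw^\omega_{ab}\,x^i_{ab}\,y^j_{ab}
\]
up to $O(L^{-1})$ times an integrable stationary function. Since $Y$ is
antisymmetric, the term $L(u_{L,a}-u_{L,b})Y_{ab}$ therefore contributes
\[
-\int u\sum_{i,j}g_{ij}\,\partial_i\xi_j=\int g(du,\xi).
\]
Here the pairs which leave the box are negligible, since $Y$ vanishes on them
unless their length is of order $L$. Thus
$\liminf I_L\ge\int\bigl(2g(du-V,\xi)-g(\xi)\bigr)$. Part 1 follows when $\xi$
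approaches $du-V$ in $L^2$.

For part 2 choose bounded stationary $\varphi^j$, from a fixed countable family,
with $x^j+\nabla\varphi^j$ close to $y^j$. Put $\xi=du-V$ and
\[
u_{L,a}=u(x_a/L)+L^{-1}\sum_j\xi_j(x_a/L)\varphi^j_a .
\]
These functions are uniformly regular, and $I_L(u_L,V)$ tends to
$\int\|\sum_j\xi_j(x^j+\nabla\varphi^j)\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{london}]
We have $L\te_{ab}=A(x_a/L)\cdot x_{ab}+O(|a-b|^2/L)$. By \eqref{regmin}, the
London energy is attained up to $C\ep L^{d-2}$ by $K$-regular functions. After
subtracting constants, every sequence of such functions has a uniformly convergent
subsequence. Hence Lemma \ref{hom} gives
\[
L^{2-d}\cL(A)\to\inf_\chi\int g(d\chi-2A),
\]
and part 1 follows from Theorem \ref{main}.

For the upper bound in part 2, fix $k\in\Z^d$. Take $u_L$ from part 2 of Lemma
\ref{hom} with $u=0$ and $V=2\phi-2\pi k$. The function
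$z_a=\exp(2\pi ik\cdot x_a/L+iu_{L,a})$ is regular, and
$L^{2-d}\cE_\phi(z)\le I_L(u_L,V)+o(1)$. Proposition \ref{upper} now gives the
bound $\frac12D(\phi-\pi k)$.

For the lower bound take the functions $f$ of Proposition \ref{lower}. Along a
subsequence which realizes the lower limit we may assume that they converge
uniformly to a Lipschitz map $(z,h):\T^d\to\C\times\R$. Apply part 1 of Lemma
\ref{hom} to $h$ with $V=0$. Apply it also to the real and imaginary parts of $z$,
with $V$ the corresponding parts of $2i\phi z$. Extending $g$ to a Hermitian form,
we get
\[
\liminf L^{2-d}\cE(f)\ge\int\bigl(g(dz-2i\phi z)+g(dh)\bigr).
\]
Expansion in Fourier series shows that the right side is at least
\[
4\min_kg(\phi-\pi k)\int|z|^2
+4\min_{k\ne0}g(\pi k)\Bigl(\int h^2-\Bigl(\int h\Bigr)^2\Bigr).
\]
Also $\int(|z|^2+h^2)-(\int h)^2\ge4\nu(1-\nu)-C\ep$. It remains to multiply by
$\mu\kappa/4$ and to let $\ep\to0$.
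\end{proof}

\begin{cor}
Let $d=2$, and let $\Ch$ be the Chern number of $P^\omega$. Then the superfluid
weight satisfies
\[
\sqrt{\det D}\ge\frac2\pi\,\mu\kappa\,\nu(1-\nu)\,|\Ch| .
\]
\end{cor}
\begin{proof}
By \cite[Corollary 2.8 and Proposition 2.9]{ds}, for an exponentially local
projection and bounded corrections $\varphi^1,\varphi^2$ of the coordinates, the
corrected quantum metric has determinant at least $\Ch^2/16\pi^2$, provided the
traces per unit volume exist. For stationary corrections they exist almost surely,
and the corrected metric is the Gram matrix of the fields $x^j+\nabla\varphi^j$.
Let these fields tend to $y^j$.
\end{proof}

\begin{rem}[Randomly mixed orbitals]
The following examples are of the kind considered in \cite[Section 5]{ds}. Let
$N=2$, and let $P^0$ be a translation invariant, exponentially local projection
with one state per site. Choose the basis of orbitals so that its on-site block is
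$\frac12(1+t\sigma^1)$, and suppose that (P3) holds. Let $\vartheta_x$ be
independent, identically distributed, small angles, and put
$P^\omega=e^{i\vartheta\sigma^1}P^0e^{-i\vartheta\sigma^1}$. Then
$P^\omega_{aa}=1/2$, and (P3) is preserved. To obtain samples, periodize the kernel
of $P^0$ and conjugate it by the same rotations. The periodized kernel is a
projection whose diagonal differs from $1/2$ by an exponentially small amount. So
Theorem \ref{london} applies to these bands.
\end{rem}

\end{document}
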